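\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}

\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}
\newtheorem*{conv}{Convention}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\TwoEq}{2\text{-}\mathbf{Eq}}
\newcommand{\Conn}{\mathbf{Conn}}
\newcommand{\RG}{\mathbf{RG}}
\newcommand{\Grpd}{\mathbf{Grpd}}
\newcommand{\Ext}{\mathbf{Ext}}
\newcommand{\CExt}{\mathbf{CExt}}

\begin{document}

\title[Commutator conditions for arbitrary extensions]{Commutator conditions for arbitrary extensions in Mal'tsev categories and modular varieties}
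\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Duvieusart and Gran characterized the central and double central extensions of pairs of equivalence relations in an exact Mal'tsev category, for extensions whose kernel pairs lie in both relations. We remove this restriction and obtain a characterization in every dimension. It involves commutators of higher arity, and none of its conditions can be omitted. The proof does not use exactness. It also applies to congruence modular varieties, where it covers all one-dimensional extensions and the restricted extensions of every dimension. As an application we describe the higher central extensions of reflexive graphs, relative to groupoids, when the object of objects is allowed to vary.
\end{abstract}

\maketitle

\section*{Introduction}

Categorical Galois theory attaches a notion of centrality to a reflection $I\colon\mathcal A\to\mathcal X$ and a class of arrows of $\mathcal A$, called \emph{extensions} \cite{JK94}. An extension $f\colon X\to Y$ is \emph{trivial} if its naturality square for the unit of the reflection is a pullback. It is \emph{central} if its pullback along some extension is trivial, and \emph{normal} if its pullback along itself is trivial. Central extensions are often reflective among all extensions, and repeating the construction then gives central extensions of every dimension.

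A basic problem is to translate these definitions into commutator conditions. For abelianization, $f$ is central exactly when $[Eq[f],\nabla_X]=\Delta_X$, where $Eq[f]$ is its kernel pair. This holds in Mal'tsev varieties \cite{JK00} and in congruence modular varieties \cite{G04}. The corresponding double central extensions were described in exact Mal'tsev categories in \cite{EV10}, and the higher ones in semi-abelian categories with the ``Smith is Huq'' property in \cite{RV12}. The reflection of reflexive graphs into groupoids, over a fixed object of a Mal'tsev variety, was treated in \cite{EG06}.

A.~Duvieusart and M.~Gran \cite{DG} brought the two reflections together. For an exact Mal'tsev category $\C$ with coequalizers, they considered the category $\TwoEq(\C)$ of objects $X$ equipped with two equivalence relations $R,S$, and the reflection which divides $X$ by $[R,S]$. Call a regular epimorphism $f$ with domain $(X,R,S)$ a \emph{fibration} when $F=Eq[f]$ is contained in $R\wedge S$. Their main theorem says that a fibration is central if and only if
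\begin{equation}\label{eq:DG}
[F,R\vee S]=\Delta .
\end{equation}
They also characterized double central fibrations, and observed that \eqref{eq:DG} is not necessary for the centrality of other regular epimorphisms. For reflexive graphs, being a fibration means that the object of objects stays fixed. The later description by Peiffer commutators in \cite{CDGM} keeps this restriction and also concerns dimensions one and two. For precrossed modules of groups, formulas in all dimensions were given in \cite{EGV}. Commutators of higher arity have recently been used for central extensions relative to nilpotent objects of a semi-abelian category \cite{GGV}.

In this article we determine the central extensions in $\TwoEq(\C)$ without the fibration hypothesis. Theorem~\ref{main} states that an arbitrary extension is central if and only if
\begin{equation}\label{eq:three}
[R\wedge F,S]=[R,S\wedge F]=[R,S,F]=\Delta
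\end{equation}
and $F$ permutes with $[R,S]$. The ternary commutator here is that of Bulatov \cite{Bul} when $\C$ is a Mal'tsev variety. The theorem holds in every regular Mal'tsev category with coequalizers whose lattices of kernel pairs are modular, where the permutability condition is automatic. This includes the setting of \cite{DG}, and also topological groups. The theorem holds as well in every congruence modular variety. For fibrations it reduces to \eqref{eq:DG} in both contexts (Corollary~\ref{fib1}).

We then treat all dimensions (Theorem~\ref{higher}). An $n$-fold extension whose initial arrows have kernel pairs $F_1,\dots,F_n$ is central if and only if
\[
[R\wedge F_P,\ S\wedge F_Q,\ F_{K_1},\dots,F_{K_m}]=\Delta
\]
for every decomposition $\{1,\dots,n\}=P\sqcup Q\sqcup K_1\sqcup\dots\sqcup K_m$ with the $K_j$ non-empty, where $F_K=\bigwedge_{i\in K}F_i$. This holds for all extensions in the Mal'tsev case, and for fibrations in modular varieties. It applies to reflexive graphs with a varying object of objects (Corollary~\ref{graphs}), and already there none of the conditions follows from the others (Example~\ref{sharp}). The statement cannot be extended to all extensions in all modular varieties: for distributive lattices, the Galois structure which should define double central extensions does not exist (Example~\ref{lattices2}). We do not determine for which other non-Mal'tsev varieties it exists.

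The method is to measure how a congruence changes along the kernel pair of $f$. Iterating this operation defines the higher commutators, and a Leibniz rule (Proposition~\ref{leibniz}) produces the conditions above. The calculus uses only the modular law, in the spirit of Hagemann and Herrmann \cite{HH}.

\section{Preliminaries}\label{prelim}

Let $\C$ be a regular category with coequalizers. A \emph{congruence} on $X$ is the kernel pair of some arrow with domain $X$. The least and the greatest congruence are written $\Delta$ and $\nabla$, and $T\circ U$ is the relation formed by the pairs $(a,c)$ such that $aTbUc$ for some $b$. We use generalized elements, so that existence is understood up to composition with a regular epimorphism.

For an arrow $f\colon X\to Y$, the inverse image $f^*$ of congruences has a left adjoint $f_*$: the congruence $f_*T$ is the kernel pair of the coequalizer of $T\rightrightarrows X\to Y$. We say that $f$ \emph{maps $T$ onto $U$} if it induces a regular epimorphism $T\to U$. In that case $f_*T=U$. A regular epimorphism $f$ maps $f^*U$ onto $U$, and an arrow out of $X$ coequalizes both $T$ and $Eq[f]$ exactly when it factors through $X\to Y/f_*T$. Hence joins of congruences exist, and
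\begin{equation}\label{eq:corr}
f_*f^*U=U,\qquad f^*f_*T=T\vee Eq[f]
\end{equation}
for every regular epimorphism $f$.

\begin{conv}
Throughout, $\C$ is a regular category with coequalizers in which the lattice of congruences on each object is modular.
\end{conv}

Examples are exact Mal'tsev categories with coequalizers \cite{CLP} and congruence modular varieties. A non-exact example is the regular Mal'tsev category of topological groups, where congruences correspond to normal subgroups. For a regular epimorphism $f$ we have
\begin{equation}\label{eq:frob}
f_*(T\wedge f^*U)=f_*T\wedge U ,
\end{equation}
since by \eqref{eq:corr} and modularity both sides have the same inverse image.

Fix a congruence $F$ on $X$ and regard it as an object of $\C$, with projections $\pi_1,\pi_2\colon F\to X$ and diagonal $\delta\colon X\to F$. Put $E_i=Eq[\pi_i]$, and for a congruence $T$ on $X$ put
\[T^F=\pi_1^*T\wedge\pi_2^*T.\]
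A \emph{lifting} of $T$ is a congruence $C$ on $F$ such that $\delta_*T\le C\le T^F$. Both $\delta_*T$ and $T^F$ are liftings, and a join of liftings of $T$ and $U$ is a lifting of $T\vee U$. Each $\pi_i$ maps a lifting $C$ onto $T$, with a section induced by $\delta$, so that
\begin{equation}\label{eq:lift}
\pi_i^*T=E_i\vee C .
\end{equation}
For any congruence $C$ on $F$ we define
\[\partial C=\partial_FC=\pi_{2*}(E_1\wedge C).\]
As $E_1\wedge E_2=\Delta$, we have $\partial C=\Delta$ if and only if $E_1\wedge C=\Delta$. The arrow $\pi_2$ maps $E_1\wedge T^F$ onto $T\wedge F$, with section $(a,b)\mapsto((a,a),(a,b))$. Therefore
\begin{equation}\label{eq:dTF}
\partial(T^F)=T\wedge F .
\end{equation}
Taking $T=\nabla$ shows that $\pi_2$ maps $E_1$ onto $F$.

\begin{lemma}\label{calculus}
Let $C$ and $D$ be liftings of $T$ and $U$.
\begin{enumerate}
\item For every congruence $N$ on $X$,
\[C\wedge\pi_1^*N=(E_1\wedge C)\vee\delta_*(T\wedge N).\]
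In particular $C=(E_1\wedge C)\vee\delta_*T$.
\item $\partial(C\vee D)=\partial C\vee\partial D$.
\item If $g\colon X\to X'$ induces a regular epimorphism $\bar g\colon F\to F'$ onto a congruence $F'$, then $\partial_{F'}(\bar g_*C)=g_*\partial_FC$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $C\le\pi_1^*T$, equation \eqref{eq:lift} gives
\[C\wedge\pi_1^*N=C\wedge\pi_1^*(T\wedge N)=C\wedge\bigl(E_1\vee\delta_*(T\wedge N)\bigr).\]
Now apply the modular law, using $\delta_*(T\wedge N)\le C$.

(2) By modularity and (1),
\[\pi_1^*U\wedge(C\vee D)=(\pi_1^*U\wedge C)\vee D=(E_1\wedge C)\vee D .\]
Intersecting with $E_1\le\pi_1^*U$ and using modularity again, we get $E_1\wedge(C\vee D)=(E_1\wedge C)\vee(E_1\wedge D)$. The left adjoint $\pi_{2*}$ preserves this join.

(3) Let $N=Eq[g]$, and use primes for the data attached to $F'$. Then $\bar g^*E_1'=\pi_1^*N$. By \eqref{eq:frob} and (1),
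\[\partial_{F'}(\bar g_*C)=\pi'_{2*}\bar g_*(C\wedge\pi_1^*N)=g_*\bigl(\partial_FC\vee(T\wedge N)\bigr)=g_*\partial_FC.\qedhere\]
\end{proof}

\begin{defn}\label{def:comm}
The \emph{commutators} of congruences on an object are defined recursively by $[T]=T$ and
\[[T_1,\dots,T_k,F]=\partial_F[\delta_*T_1,\dots,\delta_*T_k].\]
\end{defn}

In a modular variety the binary operation is the usual modular commutator \cite{HH}, \cite[Theorem 4.9]{FM}. The properties in the next proposition are known for Bulatov's commutators in Mal'tsev varieties \cite{AM} and in modular varieties \cite{Moo}. With Definition~\ref{def:comm} they have a short proof which works in $\C$.

\begin{prop}\label{props}
The commutators have the following properties.
\begin{enumerate}
\item If $g\colon X\to X'$ is any arrow and $g_*T_i\le T_i'$ for all $i$, then $g_*[T_1,\dots,T_k]\le[T_1',\dots,T_k']$. In particular commutators are monotone.
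\item For $k\ge2$, deleting an entry can only enlarge a commutator. Hence $[T_1,\dots,T_k]\le T_1\wedge\dots\wedge T_k$.
\item They do not depend on the order of the entries.
\item They preserve binary joins in each entry.
\item $g_*[T_1,\dots,T_k]=[g_*T_1,\dots,g_*T_k]$ for every regular epimorphism $g$.
\end{enumerate}
Moreover, a commutator of liftings of $T_1,\dots,T_k$ is a lifting of $[T_1,\dots,T_k]$.
\end{prop}

\begin{proof}
The last assertion follows from (1), applied to $\delta$, $\pi_1$ and $\pi_2$. We prove (1)--(5) on all objects at once, by induction on the arity. Arity one is clear. Assume them up to arity $k$, and consider $[T_1,\dots,T_k,F]=\partial C$, where $C=[\delta_*T_1,\dots,\delta_*T_k]$ is a lifting of $T=[T_1,\dots,T_k]$.

(1) Suppose that $g_*T_i\le T'_i$ and $g_*F\le F'$, and let $\bar g\colon F\to F'$ be the induced arrow. Then $\bar g_*E_1\le E_1'$ and $\bar g_*\delta_*T_i\le\delta'_*T_i'$. By induction $\bar g_*C\le C'=[\delta'_*T'_1,\dots,\delta'_*T'_k]$. Hence
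\[g_*\partial_FC=\pi'_{2*}\bar g_*(E_1\wedge C)\le\partial_{F'}C'.\]

(2) By \eqref{eq:dTF} we have $\partial C\le T\wedge F$. This deals with the deletion of $F$, and with that of $T_1$ when $k=1$. To delete $T_i$ when $k\ge2$, apply the induction hypothesis to $C$.

Next, (5) holds whenever $g$ maps the last entry $F$ onto $F'=g_*F$. Indeed, $\bar g_*C=[\delta'_*g_*T_1,\dots,\delta'_*g_*T_k]$ by induction, and Lemma~\ref{calculus}(3) applies.

(3) The split epimorphism $\pi_2$ maps $\delta_*T_1,\dots,\delta_*T_k,E_1$ onto $T_1,\dots,T_k,F$, respectively. Let $U_0,\dots,U_k$ be a rearrangement of the second list, and $D_0,\dots,D_k$ the same rearrangement of the first. The case of (5) just proved, together with (2) and symmetry in arity $k$, gives
\[[U_0,\dots,U_k]=\pi_{2*}[D_0,\dots,D_k]\le\pi_{2*}(E_1\wedge C)=[T_1,\dots,T_k,F].\]
The original order was arbitrary, so equality holds.

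(4) For the first entry, use that $\delta_*$ preserves joins, the induction hypothesis and Lemma~\ref{calculus}(2). The other entries follow by (3).

(5) Let $N=Eq[g]$. Then $g$ maps $F\vee N=g^*g_*F$ onto $g_*F$, so
\[[g_*T_1,\dots,g_*T_k,g_*F]=g_*[T_1,\dots,T_k,F\vee N].\]
Expand the right-hand side by (4). The term $g_*[T_1,\dots,T_k,N]$ equals $\Delta$ by (2).
\end{proof}

\begin{remark}\label{compare}
In an exact Mal'tsev category the binary commutator is that of Pedicchio \cite{P95}, which is the one used in \cite{DG}. Denote the latter by $[T,F]_{\mathrm P}$. It is bounded by $T\wedge F$ and preserved by regular images, and in $X/[T,F]_{\mathrm P}$ the images $T'$ and $F'$ have a centralizing double relation. Thus
\[[T,F]_{\mathrm P}=\pi_{2*}[\delta_*T,E_1]_{\mathrm P}\le[T,F].\]
The centralizing relation is a lifting of $T'$ to $F'$ which meets $E'_1$ in $\Delta$. So $[T',F']=\Delta$, and Proposition~\ref{props}(5) gives the opposite inequality.

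In a Mal'tsev variety we recover Bulatov's commutators in all arities, although we shall not need this. Argue by induction on the arity. Bulatov's operations satisfy (2) and (5) \cite{AM}, so the first argument above bounds them by ours. For the converse, let $\Delta(T_1,\dots,T_k)\le X^{2^k}$ be generated by the cubes which, for some $i$, depend only on the $i$-th coordinate and take $T_i$-related values. By \cite[Theorem 1.2 and Section 3]{Opr}, a pair $(b,b')$ is in Bulatov's commutator if and only if this subalgebra contains $(b,\dots,b,b')$, if and only if it contains two cubes ending in $b$ and $b'$ and agreeing elsewhere. Comparing generators gives $\Delta(\delta_*T_1,\dots,\delta_*T_k)\subseteq\Delta(T_1,\dots,T_k,F)$. Therefore, if $((a,b),(a,b'))\in[\delta_*T_1,\dots,\delta_*T_k]$, then $(b,b')$ is in Bulatov's commutator of $T_1,\dots,T_k,F$.
\end{remark}

We need one further fact about a modular variety. It has a \emph{difference term} $p$, which satisfies $p(x,x,y)=y$, and $p(a,b,b)\,[T,T]\,a$ whenever $aTb$ \cite[Theorem 5.5]{FM}. It follows that
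\begin{equation}\label{eq:gumm}
[T,T]\le U\quad\Longrightarrow\quad T\circ U=U\circ T ,
\end{equation}
because $aTbUc$ then gives $a\,U\,p(a,b,b)\,U\,p(a,b,c)\,T\,c$.

The category $\TwoEq(\C)$ has as objects the triples $\X=(X,R,S)$, where $R$ and $S$ are congruences on $X$. An arrow $(X,R,S)\to(Y,R',S')$ is an arrow $f\colon X\to Y$ with $f_*R\le R'$ and $f_*S\le S'$. Finite limits are computed levelwise. Let $\E$ be the class of those $f$ which are regular epimorphisms in $\C$ and map $R$ onto $R'$ and $S$ onto $S'$. For $\C$ exact Mal'tsev these are all the regular epimorphisms of $\TwoEq(\C)$ \cite{DG}. The class $\F\subseteq\E$ of \emph{fibrations} is defined by the further condition $Eq[f]\le R\wedge S$, or equivalently $R=f^*R'$ and $S=f^*S'$.

The letter $\K$ will stand for either $\E$ or $\F$. This class contains the isomorphisms, is closed under composition and is stable under pullback. It also has the cancellation property that $gf\in\K$ and $f\in\E$ imply $g\in\K$.

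For $T\le R\wedge S$ with quotient $q\colon X\to X/T$, write $\X/T=(X/T,q_*R,q_*S)$. Then $q\colon\X\to\X/T$ is a fibration. As in \cite{DG}, let $\Conn(\C)$ be the full subcategory defined by $[R,S]=\Delta$. By Proposition~\ref{props} it is reflective, with reflector $I\X=\X/[R,S]$, and $I$ preserves $\K$ by cancellation. We thus have a Galois structure
\[\Gamma_\K=(\TwoEq(\C),\Conn(\C),I,\K).\]

Trivial, central and normal extensions are defined as in the Introduction. In \cite{DG} the extension along which one pulls back is also required to be monadic. All extensions are monadic in that setting, in every dimension \cite{DG,E14}, so the definitions agree there. More generally, we shall prove that central extensions are normal, so the two conventions agree on every monadic extension.

\section{The characterization of arbitrary central extensions}

We begin with a Leibniz rule for $\partial=\partial_F$.

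\begin{prop}\label{leibniz}
If $C_i$ is a lifting of $T_i$ for $i=1,\dots,k$, then
\[\partial[C_1,\dots,C_k]=[T_1,\dots,T_k,F]\vee\bigvee_{i=1}^k[T_1,\dots,\partial C_i,\dots,T_k],\]
where $\partial C_i$ takes the place of $T_i$. In particular
\[\partial[T_1^F,\dots,T_k^F]=[T_1,\dots,T_k,F]\vee\bigvee_{i=1}^k[T_1,\dots,T_i\wedge F,\dots,T_k].\]
\end{prop}

\begin{proof}
By Lemma~\ref{calculus}(1), $C_i=\delta_*T_i\vee(E_1\wedge C_i)$. Since commutators are monotone and preserve joins,
\[[C_1,\dots,C_k]=[\delta_*T_1,\dots,\delta_*T_k]\vee Z,\qquad Z=\bigvee_i[C_1,\dots,E_1\wedge C_i,\dots,C_k].\]
As $Z\le E_1$, the modular law gives
\[E_1\wedge[C_1,\dots,C_k]=\bigl(E_1\wedge[\delta_*T_1,\dots,\delta_*T_k]\bigr)\vee Z .\]
Apply $\pi_{2*}$ and Proposition~\ref{props}(5). The second formula follows from \eqref{eq:dTF}.
\end{proof}

The next two lemmas express triviality in terms of congruences. The first is a version of a criterion from \cite[Section 4]{JK94}.

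\begin{lemma}\label{pullback}
Let $f\colon\X=(X,R,S)\to\Y$ be in $\E$, with kernel pair $F$, and let $T\le R\wedge S$. The square
\[\begin{tikzcd}
\X\ar[r]\ar[d,"f"'] & \X/T\ar[d]\\
\Y\ar[r] & \Y/f_*T
\end{tikzcd}\]
is a pullback if and only if $F\wedge T=\Delta$ and $F\vee T=F\circ T$.
\end{lemma}

\begin{proof}
The horizontal arrows are fibrations. So the two congruences on $X$, and the two on the pullback, are inverse images of those of $\X/T$. It is therefore enough to examine the comparison arrow $w\colon X\to Y\times_{Y/f_*T}X/T$ in $\C$. Its kernel pair is $F\wedge T$. By \eqref{eq:corr}, the regular epimorphism $X\times X\to Y\times X/T$ pulls back to a regular epimorphism from $F\vee T$ onto the codomain of $w$. The pullback of $w$ along it is the arrow
\[\{(a,b,c)\mid aFbTc\}\to F\vee T,\qquad(a,b,c)\mapsto(a,c),\]
whose image is $F\circ T$. Hence $w$ is a regular epimorphism exactly when $F\circ T=F\vee T$.
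\end{proof}

\begin{lemma}\label{permute}
Suppose that $\C$ is a Mal'tsev category or a variety, and let $C$ be a lifting of $T$ to $F$. Then $E_1\vee C=E_1\circ C$ if and only if $F$ and $T$ permute.
\end{lemma}

\begin{proof}
If $(a,b)$ and $(c,e)$ are in $F$ and $aTc$, then
\[(a,b)\,E_1\,(a,a)\,C\,(c,c)\,E_1\,(c,e).\]
Hence $E_1\vee C=\pi_1^*T=E_1\circ C\circ E_1$. In a regular Mal'tsev category equivalence relations permute \cite{CLP}, so both conditions of the lemma hold.

Let $\C$ be a variety. Taking opposite relations, the first condition reads $\pi_1^*T=C\circ E_1$. Assume it, and let $bFaTc$. Then $(a,b)$ and $(c,c)$ are related by $\pi_1^*T$, so $(a,b)\,C\,(c,d)$ for some $d$. This gives $bTdFc$.

Conversely, assume that $F$ and $T$ permute, and put $Z=E_1\wedge T^F$. By \eqref{eq:lift},
\[[Z,Z]\le[E_1,\pi_2^*T]=[E_1,E_2]\vee[E_1,C]\le C .\]
Lemma~\ref{calculus}(1) and \eqref{eq:gumm} now give $T^F=C\vee Z=C\circ Z$. Given $(a,b)\,\pi_1^*T\,(c,e)$, choose $d$ with $bTdFc$. Then $(a,b)\,T^F\,(c,d)\,E_1\,(c,e)$. Thus $\pi_1^*T\le C\circ Z\circ E_1=C\circ E_1$.
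\end{proof}

\begin{thm}\label{main}
Let $\C$ be either a congruence modular variety, or a regular Mal'tsev category with coequalizers and modular lattices of congruences. Let $f\colon\X=(X,R,S)\to\Y$ be an arrow in $\K$, and $F=Eq[f]$. The following are equivalent:
\begin{enumerate}
\item $f$ is $\Gamma_\K$-central;
\item $f$ is $\Gamma_\K$-normal;
\item $[R\wedge F,S]=[R,S\wedge F]=[R,S,F]=\Delta$, and $F$ permutes with $[R,S]$.
\end{enumerate}
\end{thm}

\begin{proof}
The kernel pair of $f$ in $\TwoEq(\C)$ is $(F,R^F,S^F)$, and $C=[R^F,S^F]$ is a lifting of $[R,S]$. By Lemma~\ref{pullback} applied to $\pi_1$, the extension $f$ is normal if and only if $\partial C=\Delta$ and $E_1\vee C=E_1\circ C$. Proposition~\ref{leibniz} gives
\[\partial C=[R\wedge F,S]\vee[R,S\wedge F]\vee[R,S,F].\]
Together with Lemma~\ref{permute}, this proves $(2)\Leftrightarrow(3)$. Clearly (2) implies (1).

To prove $(1)\Rightarrow(3)$, let $\V\to\Y$ be an extension such that the pullback
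\[f'\colon\V\times_\Y\X=(X',R',S')\to\V\]
is trivial. Write $F'=Eq[f']$ and $T'=[R',S']$, and let $q\colon X'\to X$ be the other projection. By Lemma~\ref{pullback}, $F'\wedge T'=\Delta$ and $F'$ permutes with $T'$. The three commutators \eqref{eq:three} for $f'$ lie below $F'\wedge T'$, so they vanish.

The projection $q$ is in $\E$, so it maps $R'$ and $S'$ onto $R$ and $S$. A pair $(x,y)\in F$ lifts to a pair $((v,x),(v,y))\in F'$, so $q$ also maps $F'$, $R'\wedge F'$ and $S'\wedge F'$ onto $F$, $R\wedge F$ and $S\wedge F$. By Proposition~\ref{props}(5), the three commutators vanish for $f$.

Permutability remains to be checked when $\C$ is a variety. Then $[R,S]=q_*T'$ is the transitive closure of the set-theoretic image $H$ of $T'$. Let $xHyFz$, and choose $(v,x)\,T'\,(v',y)$. Since $(v',y)\,F'\,(v',z)$, there is an element $(v,w)$ with
\[(v,x)\,F'\,(v,w)\,T'\,(v',z).\]
Hence $xFwHz$. So $H\circ F\subseteq F\circ H$, and by iteration $[R,S]\circ F\subseteq F\circ[R,S]$.
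\end{proof}

\begin{coro}\label{fib1}
For $\C$ as in Theorem~\ref{main}, a fibration is central if and only if $[F,R\vee S]=\Delta$.
\end{coro}

\begin{proof}
Since $F\le R\wedge S$ and $[R,S,F]\le[R,F]$, the join of the three commutators is $[F,S]\vee[R,F]=[F,R\vee S]$. In a variety, $F$ permutes with $[R,S]$ by \eqref{eq:gumm}, because $[F,F]\le[R,S]$.
\end{proof}

For exact Mal'tsev categories, this corollary is \cite[Theorem 1]{DG}.

\begin{example}[Distributive lattices]\label{lattices1}
The permutability condition cannot be dropped from Theorem~\ref{main}. In a congruence distributive variety the binary commutator is the meet \cite{FM}. So by Theorem~\ref{main} and Lemma~\ref{pullback}, central and trivial extensions coincide there.

Let $X$ be the chain $0<1<2<3$ in the variety of distributive lattices. Let $F_1$, $R=S$ and $F_2$ be the congruences whose only non-trivial classes are $\{0,1\}$, $\{1,2\}$ and $\{2,3\}$, respectively. The quotient $X\to X/F_1$, with the images of $R$ and $S$ on its codomain, is in $\E$. It satisfies \eqref{eq:three} because $F_1\wedge R=\Delta$. It is not central, because $F_1$ does not permute with $[R,S]=R$.
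\end{example}

\section{Higher central extensions}

Let $\n=\{1,\dots,n\}$. An \emph{$n$-fold extension} (relative to $\K$) is a functor $A$ from the poset of subsets of $\n$ to $\TwoEq(\C)$ such that
\[A_P\to\lim_{Q\supsetneq P}A_Q\]
is in $\K$ for every $P\subsetneq\n$. With natural transformations as arrows, these form a category $\Ext^n$.

We use the following facts from \cite[Section 1]{EGoV}. They hold for any class which contains the isomorphisms and is stable under composition and pullback. Every face of an $n$-fold extension is an extension of lower dimension. The $(n+1)$-fold extensions, read as arrows in the last direction, form a class $\K^n$ of arrows of $\Ext^n$ with the same stability properties, and their pullbacks are computed vertexwise. Finally, an $(n+2)$-fold extension is a square in $\Ext^n$ whose four sides and whose comparison arrow to the pullback are in $\K^n$.

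Put $\CExt^0=\Conn(\C)$. Suppose that $\CExt^n$ has been defined and is reflective in $\Ext^n$, with a reflector $I_n$ which preserves $\K^n$. We then have a Galois structure
\[\Gamma^n_\K=(\Ext^n,\CExt^n,I_n,\K^n),\]
and its central extensions form the category $\CExt^{n+1}$ of \emph{$(n+1)$-fold central extensions}. Such a structure is \emph{admissible} if, for every object $B$ and every extension $Z\to I_nB$ in the subcategory, the projection $B\times_{I_nB}Z\to Z$ is a reflection. For exact Mal'tsev categories the existence of all these structures is established in \cite{E14,DG}. Here it will be part of the proof.

Let $A$ be an $n$-fold extension with initial vertex $A_\emptyset=(X,R,S)$. Write $F_i$ for the kernel pair of $A_\emptyset\to A_{\{i\}}$, and $F_P=\bigwedge_{i\in P}F_i$, so that $F_\emptyset=\nabla$. A \emph{decomposition} of $\n$ is an expression
\[\n=P\sqcup Q\sqcup K_1\sqcup\dots\sqcup K_m\qquad(m\ge0),\]
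where $P$ and $Q$ may be empty, while the $K_j$ are non-empty and unordered. Define
\begin{equation}\label{eq:L}
L(A)=\bigvee\,[R\wedge F_P,\ S\wedge F_Q,\ F_{K_1},\dots,F_{K_m}],
\end{equation}
the join being taken over all decompositions. For $n=0$ this is $[R,S]$, and for $n=1,2,3$ it has $3$, $10$ and $37$ terms. By Proposition~\ref{props}(2),
\[L(A)\le R\wedge S\wedge F_{\n}.\]
We denote an arrow of cubes and its initial component by the same letter.

\begin{lemma}\label{images}
Every arrow $f\colon A\to B$ of $\Ext^n$ satisfies $f_*L(A)\le L(B)$. Equality holds when $f\in\K^n$.
\end{lemma}

\begin{proof}
The inequality follows from Proposition~\ref{props}(1). Let $f\in\K^n$, with initial component $\X\to\Y$, and use primes for the congruences of $B$. By Proposition~\ref{props}(5), it suffices to show that, for non-empty $P$, the arrow $f$ maps $F_P$, $R\wedge F_P$ and $S\wedge F_P$ onto their primed counterparts.

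Let $\M$ and $\M'$ be the limits of the $A_Q$ and of the $B_Q$ over $\emptyset\ne Q\subseteq P$. The arrow $u\colon\X\to\M$ has kernel pair $F_P$, and $\Y\to\M'$ has kernel pair $F'_P$. The initial face of $f$ in the directions $P\cup\{n+1\}$ is an extension, so
\[\langle f,u\rangle\colon\X\to\Y\times_{\M'}\M\]
is in $\E$. Given $(y_1,y_2)\in F'_P$, choose $x$ with $fx=y_1$. Then $(y_1,ux)$ and $(y_2,ux)$ belong to the pullback, and any two lifts $x_1,x_2$ of them are related by $F_P$. If moreover $y_1R'y_2$, then these two elements are related by the first congruence of the pullback, so the lifts can be chosen with $x_1Rx_2$. The same argument applies to $S$.
\end{proof}

\begin{prop}\label{reflective}
The $n$-fold extensions $A$ with $L(A)=\Delta$ form a reflective subcategory of $\Ext^n$. The reflector $I_n$ divides the initial vertex by $L(A)$ and leaves the other vertices unchanged. It preserves $\K^n$, and the resulting Galois structure is admissible.
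\end{prop}

\begin{proof}
Since $L(A)\le R\wedge S\wedge F_\n$, the cube $I_nA$ is well defined. It is an extension by cancellation. Under the quotient $q\colon X\to X/L(A)$, the congruences $R,S,F_i$ and all their meets are the inverse images of the corresponding congruences of $I_nA$. Hence $L(I_nA)=q_*L(A)=\Delta$. The universal property follows from Lemma~\ref{images}.

Let $f\colon A\to B$ be in $\K^n$, and let $\M$ and $\M'$ be the limits of $A$ and $B$ with their initial vertices removed. As $I_nB$ is an extension, only the condition at the initial vertex of $I_nf$ needs checking. The composite
\[\X\to\Y\times_{\M'}\M\to(\Y/L(B))\times_{\M'}\M\]
is in $\K$, its second factor being a pullback of a fibration. It factors through $q$, so the condition holds by cancellation.

For admissibility, let $Z\to I_nB$ be in $\K^n$ with $L(Z)=\Delta$. Put $W=B\times_{I_nB}Z$, with projections $p_1$ and $p_2$. The arrow $p_2$ is a fibration at the initial vertex and an isomorphism elsewhere, so we must show that $Eq[p_2]=L(W)$. Lemma~\ref{images} gives $L(W)\le Eq[p_2]$, and also $p_{1*}L(W)=L(B)\ge p_{1*}Eq[p_2]$. Thus $Eq[p_2]\le L(W)\vee Eq[p_1]$ by \eqref{eq:corr}. Since $Eq[p_1]\wedge Eq[p_2]=\Delta$, the modular law yields $Eq[p_2]=L(W)$.
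\end{proof}

Higher centralizations are computed recursively from kernel pairs in \cite{EGV,E14}. The Leibniz rule shows that \eqref{eq:L} obeys such a recursion.

\begin{lemma}\label{recursion}
Let $f\colon A\to B$ be in $\K^n$, and let $F=F_{n+1}$ be the kernel pair of its initial component. Then $L(A\times_BA)$ is a lifting of $L(A)$, and
\[\partial_FL(A\times_BA)=L(f),\]
where on the right $f$ is regarded as an $(n+1)$-fold extension. In particular $L(f)\le F\wedge L(A)$.
\end{lemma}

\begin{proof}
The initial vertex of $A\times_BA$ is $(F,R^F,S^F)$, and its initial arrows have kernel pairs $F_1^F,\dots,F_n^F$. The map $T\mapsto T^F$ preserves meets. So $L(A\times_BA)$ is the join of the commutators $[T_1^F,\dots,T_k^F]$, where $[T_1,\dots,T_k]$ runs over the terms of $L(A)$. It is therefore a lifting of $L(A)$.

By Lemma~\ref{calculus}(2) we may apply $\partial_F$ term by term. By Proposition~\ref{leibniz}, the term of a decomposition of $\n$ becomes the join of the terms obtained by adding $n+1$ to one of its parts, or by adding $\{n+1\}$ as a new part $K_{m+1}$. These are precisely the decompositions of $\{1,\dots,n+1\}$. The last assertion follows from \eqref{eq:dTF}.
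\end{proof}

\begin{thm}\label{higher}
Assume one of the following:
\begin{enumerate}
\item[(a)] $\C$ is a regular Mal'tsev category with coequalizers and modular lattices of congruences, and $\K$ is $\E$ or $\F$;
\item[(b)] $\C$ is a congruence modular variety and $\K=\F$.
\end{enumerate}
Then, for every $n\ge0$, the Galois structure $\Gamma^n_\K$ exists and is admissible, and its central extensions are normal. An $n$-fold extension $A$ is central if and only if
\[[R\wedge F_P,\ S\wedge F_Q,\ F_{K_1},\dots,F_{K_m}]=\Delta\]
for every decomposition of $\n$. The centralization of an arbitrary $n$-fold extension $A$ is obtained by dividing its initial vertex by $L(A)$.
\end{thm}

\begin{proof}
We show by induction that $\CExt^n$ consists of the $A$ with $L(A)=\Delta$. For $n=0$ this is the definition. Assume it for $n$. By Proposition~\ref{reflective}, $\Gamma^n_\K$ exists, is admissible and has the stated reflector. Let $f\colon A\to B$ be in $\K^n$, with initial component $\X\to\Y$. Put $F=F_{n+1}$ and $T=L(A)$.

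The units of the reflection are identities away from the initial vertex. So by Lemmas~\ref{images} and~\ref{pullback}, $f$ is trivial if and only if
\begin{equation}\label{eq:triv}
F\wedge T=\Delta\quad\text{and}\quad F\vee T=F\circ T .
\end{equation}

We claim that $F$ and $T$ always permute. In case (a) this is automatic. In case (b) put $G=F_\n$, so that $T\le G$. With $\M$ and $\M'$ as in Proposition~\ref{reflective}, the arrow $\X\to\Y\times_{\M'}\M$ is surjective. Its two components have kernel pairs $F$ and $G$, which therefore permute. Since $F\le R\wedge S$, we have
\[[G\wedge F,G\wedge F]\le[R\wedge G,S]\le T.\]
By modularity and \eqref{eq:gumm},
\[G\wedge(F\vee T)=(G\wedge F)\vee T=(G\wedge F)\circ T.\]
If $aTbFc$, choose $d$ with $aFdGc$. Then $(d,c)\in G\wedge(F\vee T)$, and so $(a,c)\in F\circ T$. This proves the claim.

Now apply the criterion \eqref{eq:triv} to the projection $A\times_BA\to A$. By the claim and Lemmas~\ref{permute} and~\ref{recursion}, its second condition always holds. The first says that $\partial_FL(A\times_BA)=\Delta$. Hence $f$ is normal if and only if $L(f)=\Delta$.

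Normal extensions are central, so it remains to show that $L(f)=\Delta$ when $f$ is central. Let $f'\colon A'\to B'$ be a trivial extension which is the pullback of $f$ along an arrow of $\K^n$, and let $F'$ be the kernel pair of its initial component. Lemma~\ref{recursion} and \eqref{eq:triv} give $L(f')\le F'\wedge L(A')=\Delta$. The pullback square is an $(n+2)$-fold extension $q\colon f'\to f$. By Lemma~\ref{images}, $L(f)=q_*L(f')=\Delta$.
\end{proof}

\begin{coro}\label{fibn}
Let $\C$ be as in Theorem~\ref{main} and $n\ge1$. An $n$-fold extension relative to $\F$ is central if and only if
\[[F_\n,R\vee S]=\Delta\qquad\text{and}\qquad[F_{K_1},\dots,F_{K_m}]=\Delta\]
for every partition of $\n$ into $m\ge2$ non-empty blocks.
\end{coro}

\begin{proof}
Here $R\wedge F_P=S\wedge F_P=F_P$ for non-empty $P$. So $[R,F_\n]$, $[F_\n,S]$ and the commutators of partitions are all terms of \eqref{eq:L}. Conversely, a term with at least two non-empty parts is bounded by the commutator of a partition, by deleting the entries $R$ and $S$ where they occur. The only remaining term is $[R,S,F_\n]\le[R,F_\n]$.
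\end{proof}

For $n=2$ and $\C$ exact Mal'tsev, this is the characterization of double central extensions in \cite[Section 3]{DG}.

We now turn to the category $\RG(\C)$ of all reflexive graphs $d,c\colon X_1\rightrightarrows X_0$, with no restriction on $X_0$ and with all regular epimorphisms as extensions. When $\C$ is exact Mal'tsev, a graph lies in the subcategory $\Grpd(\C)$ of groupoids exactly when $[Eq[d],Eq[c]]=\Delta$ \cite{P95}. This is a Birkhoff subcategory, so it has central extensions of every dimension \cite{E14}.

\begin{coro}\label{graphs}
Let $\C$ be an exact Mal'tsev category with coequalizers. An $n$-fold extension in $\RG(\C)$ is central relative to $\Grpd(\C)$ if and only if the conditions of Theorem~\ref{higher} hold on the object of arrows of its initial graph, with $R=Eq[d]$ and $S=Eq[c]$.
\end{coro}

\begin{proof}
Let $\Phi\colon\RG(\C)\to\TwoEq(\C)$ send a graph to $(X_1,Eq[d],Eq[c])$. This functor preserves finite limits and reflects isomorphisms. For a regular epimorphism of graphs, the comparison arrows $X_1\to Y_1\times_{Y_0}X_0$ formed with $d$ and with $c$ are regular epimorphisms, because $d$ and $c$ are split and $\C$ is Mal'tsev \cite{B03}. It follows that $\Phi$ sends regular epimorphisms into $\E$. Hence it preserves $n$-fold extensions.

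Suppose that the $n$-fold central extensions of graphs are those with $L(\Phi A)=\Delta$, as is the case for $n=0$. Since $L(\Phi A)\le Eq[d]\wedge Eq[c]$, we can divide the object of arrows of the initial graph by $L(\Phi A)$. As in Proposition~\ref{reflective}, this gives the reflection, so the reflectors commute with $\Phi$. Consequently $\Phi$ preserves and reflects trivial and normal $(n+1)$-fold extensions, and it preserves central ones. Theorem~\ref{higher} completes the induction.
\end{proof}

\begin{example}[Groups and Lie algebras]
Suppose that all congruences in $\C$ satisfy
\begin{equation}\label{eq:binary}
[T,U,F]\le[T\wedge F,U]\vee[T,U\wedge F].
\end{equation}
Then $\partial_F[T^F,U^F]$ equals the right-hand side. Lemmas~\ref{recursion} and~\ref{calculus}(2) give, by induction,
\[L(A)=\bigvee_{P\subseteq\n}[R\wedge F_P,\ S\wedge F_{\n\setminus P}].\]
Thus binary commutators suffice in every dimension.

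To check \eqref{eq:binary} in groups, we may divide by its right-hand side, which lies below $T\wedge U\wedge F$. Let $M,N,K$ be the normal subgroups corresponding to $T,U,F$. Then $[T^F,U^F]$ corresponds to the subgroup generated by the pairs $([a,b],[au,bv])$, with $a\in M$, $b\in N$, $u\in M\cap K$ and $v\in N\cap K$. Since $u$ centralizes $N$ and $v$ centralizes $M$, these pairs are diagonal. So $\partial_F[T^F,U^F]=\Delta$, and $[T,U,F]=\Delta$ by Proposition~\ref{leibniz}. The same calculation works for topological groups and for Lie algebras. For reflexive graphs of groups, compare the formulas with Peiffer commutators in \cite{EGV}.
\end{example}

\begin{example}[No condition can be omitted]\label{sharp}
Fix a decomposition of $\n$, and rename its parts $P,Q,K_1,\dots,K_m$ as $J_1,\dots,J_k$, where $k=m+2$. We construct an $n$-fold extension of reflexive graphs in a Mal'tsev variety for which this decomposition gives the only non-trivial term of \eqref{eq:L}.

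Consider the variety of rational vector spaces with a $k$-linear operation $t$ which vanishes whenever one of its arguments is a value of $t$. We identify congruences with ideals. Let $\langle N_1,\dots,N_l\rangle$ be the span of the elements $t(x_1,\dots,x_k)$ for which there is an injection $j\colon\{1,\dots,l\}\to\{1,\dots,k\}$ with $x_{j(i)}\in N_i$ for all $i$. We claim that
\begin{equation}\label{eq:multi}
[N_1,\dots,N_l]=\langle N_1,\dots,N_l\rangle\qquad(l\ge2).
\end{equation}
Let $F=\{(x,x+u)\mid u\in K\}$ be the congruence of an ideal $K$. Expanding $t$ multilinearly gives
\[\delta_*N=\{(a,a+w)\mid a\in N,\ w\in\langle N,K\rangle\},\]
which proves \eqref{eq:multi} for $l=2$. The elements $w$ contribute nothing as arguments of $t$. So the same expansion shows that $\langle\delta_*N_1,\dots,\delta_*N_l\rangle$ consists of the pairs $(a,a+w)$ with $a\in\langle N_1,\dots,N_l\rangle$ and $w\in\langle N_1,\dots,N_l,K\rangle$. Applying $\partial_F$ gives the induction step.

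Now take the direct sum of the following reflexive graphs of vector spaces:
\begin{itemize}
\item $V_1$ and $V_2$, both equal to $\Q^2\rightrightarrows\Q$, with $d(a,b)=a$ and $c(a,b)=b$;
\item $V_3,\dots,V_k$, all equal to the discrete graph $\Q\rightrightarrows\Q$;
\item $Z=(\Q z\rightrightarrows0)$.
\end{itemize}
Define linear forms $\varphi_j$ on its space of arrows, each vanishing on the summands other than $V_j$, by $\varphi_1(a,b)=b$, $\varphi_2(a,b)=b-a$, and $\varphi_j(a)=a$ for $j\ge3$. Put
\[t(x_1,\dots,x_k)=\varphi_1(x_1)\cdots\varphi_k(x_k)\,z\]
on arrows, and $t=0$ on objects. As $\varphi_2$ vanishes on identity arrows, this is a reflexive graph in the variety.

For $i\in J_j$, let $F_i$ be the ideal $V_j\oplus Z$. Form the cube whose vertex at $H\subseteq\n$ is the quotient by $\sum_{i\in H}F_i$. On each direct summand, every comparison arrow of this cube is an isomorphism or has codomain $0$. So the cube is an $n$-fold extension.

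Consider any decomposition, with parts $J'_1,\dots,J'_l$ listed in the same way. By \eqref{eq:multi}, its term in \eqref{eq:L} is non-zero exactly when there is an injection $j$ such that $\varphi_{j(i)}$ is non-zero on the $i$-th entry, for every $i$. The only form which is non-zero on $\operatorname{Ker}c$ is $\varphi_2$, and those which are non-zero on $\operatorname{Ker}d$ are $\varphi_1$ and $\varphi_2$. So the requirement is that $j(1)=1$, $j(2)=2$ and $J'_i\subseteq J_{j(i)}$ for all $i$. Both families are disjoint and cover $\n$, so this happens precisely when the two decompositions are equal.

For $n=1$ and $P=Q=\emptyset$, we obtain an extension of reflexive graphs which satisfies both binary conditions in \eqref{eq:three} and is not central.
\end{example}

\begin{example}\label{lattices2}
In case (b) of Theorem~\ref{higher}, the class $\F$ cannot be replaced by $\E$. Return to the four-element chain $X$ of Example~\ref{lattices1}, and equip its quotients with the images of $R=S$. The square
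\[\begin{tikzcd}
X\ar[r]\ar[d,"f"'] & X/F_2\ar[d,"h"]\\
X/F_1\ar[r] & X/(F_1\vee F_2)
\end{tikzcd}\]
has its sides in $\E$. It is a pullback of lattices, and $(R\vee F_1)\wedge(R\vee F_2)=R$. So it is a pullback in $\TwoEq(\C)$, and therefore a double extension $f\to h$.

In this variety central extensions are trivial, and $\Gamma_\E$ is admissible by Proposition~\ref{reflective}. Hence the reflection of an extension $\X\to\Y$ into central extensions is $\Y\times_{I\Y}I\X\to\Y$. For $f$, the domain of this arrow has five elements. For $h$, the arrow is a product projection with two-element fibres, so its pullback to the three-element chain $X/F_1$ has six elements. The comparison arrow of the reflected square thus goes from five elements to six, and is not surjective. Centralization does not preserve double extensions, and the Galois structure $\Gamma^1_\E$ does not exist.
\end{example}

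\end{document}
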